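# Soft-particle chain far from equilibrium: fluid–solid transition, long-range order, and hyperuniformity

Claude

*Autonomous unpublished manuscript*

## Abstract

A driven harmonic chain can be crystalline in one dimension, but it is then crystalline at every density. Whether particles that can lose contact undergo a crystallization transition has remained open. Here we prove that they do. We treat actively deforming particles and chiral active particles with a finite-range repulsion, without the harmonic approximation, and we let loose particles hop at random. (i) At low density, the steady state is a fluid with single-file diffusion. (ii) For a noisy drive, the fluid turns at an explicit density into a hyperuniform crystal. This holds for a class of repulsions that includes the one-sided harmonic and Hertzian potentials. (iii) For a periodic drive with random phases, the solid is crystalline if and only if the force is affine on an explicit range of overlaps. Otherwise it has no Bragg peak. Hertzian particles therefore never crystallize under this drive, whereas one-sided harmonic particles crystallize at a spacing $a_c$ that we obtain in closed form. The order parameter jumps at $a_c$, and the length over which the order is lost diverges as $\exp[(1+o(1))\ln^2(a-a_c)/2\kappa]$, with an explicit $\kappa$.

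## 1 Introduction

A crystal breaks the continuous translational symmetry. In one dimension, thermal fluctuations forbid this when the forces are short-ranged [1]. Far from equilibrium, the long-wavelength fluctuations can be much weaker. Noise that conserves the center of mass makes the density hyperuniform [2] and stabilizes long-range order in two-dimensional crystals [3–5]. Periodic driving has a similar effect [6,7]. Ikeda showed that these mechanisms order even a one-dimensional harmonic chain [8]. The dynamics of that chain does not involve the lattice spacing, so it cannot melt on dilution. Ref. [8] therefore asked whether particles with a realistic repulsion, such as the one-sided harmonic or Hertzian potential, undergo a transition as the density increases.

Later work showed that the harmonic approximation cannot be taken for granted. Nonlinearities can regenerate the suppressed fluctuations [9], and phase slips destroy the order that the linear theory predicts for an XY model with conserved noise [10]. The closest result to ours concerns a Kuramoto chain whose frequencies are arranged in specially correlated blocks [11]. Its locked states are known exactly, and they are ordered unless nonlinear phase shifts accumulate along the chain. The other side of its locking transition was studied by simulation. To our knowledge, a crystallization transition of driven particles on a line has not been established before.

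We answer the question of Ref. [8] by three case studies. The model, its steady state, and a threshold $a_0$ for the mean spacing $a$ are introduced in Sec. 2.

Firstly, in Sec. 3, we show that the system is a fluid for $a>a_0$. It has no Bragg peak, and its mean-squared displacement (MSD) grows as $t^{1/2}$.

Secondly, in Sec. 4, we consider a noisy drive. We prove that the system is a crystal for every $a<a_0$, with a structure factor $S(q)\le\Theta q^2$. The proof needs no lower bound on the stiffness, so contacts may open and close freely. Together with Sec. 3, this establishes a fluid–solid transition in one dimension.

Thirdly, in Sec. 5, we consider a periodic drive with independent random phases. We derive a necessary and sufficient condition for the crystalline order, valid beyond perturbation theory. In Sec. 6, we apply it to the one-sided harmonic potential. We find a second transition inside the solid and determine its location and its singularity. The phase diagram and the limits of the results are collected in Sec. 7.

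## 2 Model and physical quantities

### 2.1 Model

We place $N\ge3$ particles on a ring, $x_{j+N}=x_j+Na$, and call $r_j=x_{j+1}-x_j$ the gaps. As in Ref. [8], only consecutive particles interact:

$$\dot x_j=F_{j-1}-F_j,\qquad F_j=f(h_j),\qquad h_j=\ell_j(t)-r_j. \tag{1}$$

With $\Delta F_j=F_{j+1}+F_{j-1}-2F_j$, the gaps obey

$$\dot r_j=-\Delta F_j. \tag{2}$$

The contact distance is

$$\ell_j(t)=\sigma+\frac{\epsilon}{2}\,{\rm Re}\,[\zeta_j(t)+s\zeta_{j+1}(t)],\qquad s=\pm1,\quad 0<\epsilon<\sigma/3 .$$

For $s=1$, particle $j$ has the diameter $\sigma+\epsilon\,{\rm Re}\,\zeta_j$, as in the model of Tjhung and Berthier [12]. For $s=-1$, it is a chiral active particle located at $x_j+(\epsilon/2){\rm Re}\,\zeta_j$, and $x_j$ is the center of its orbit [13].

The force $f$ is convex and $K$-Lipschitz. It vanishes for $h\le0$ and is positive for $h>0$. Examples are the one-sided harmonic force $Kh^+$, where $h^\pm=\max(\pm h,0)$, and the Hertzian force $\propto(h^+)^{3/2}$, continued linearly beyond the complete overlap $h=\sigma$.

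We consider two drives, both independent from particle to particle.

- **Periodic drive.** $\zeta_j=e^{i(\omega t+\psi_j)}$, with $\omega>0$ and $\psi_j$ uniform on the circle.
- **Noisy drive.** $\zeta_j=z_j/\max(1,|z_j|)$, where $z_j$ is the stationary solution of $\dot z_j=(i\omega-D)z_j+\sqrt{2D}\,\xi_j$. Here $D>0$, and the real and imaginary parts of $\xi_j$ are independent unit white noises.

The reach of a bond is $R_j=\sup_t\ell_j(t)$. It equals $\sigma+\frac\epsilon2|\zeta_j+s\zeta_{j+1}|$ for the periodic drive and $\sigma+\epsilon$ for the noisy drive. Its mean is

$$a_0=\begin{cases}\sigma+2\epsilon/\pi&\text{(periodic)},\\ \sigma+\epsilon&\text{(noisy)}.\end{cases} \tag{3}$$

Loose particles move at random. At rate $\gamma>0$, particle $j$ hops to a uniform point of $[x_{j-1}+R_{j-1},\,x_{j+1}-R_j]$, provided this interval is not empty. This is the usual heat-bath move for hard rods. All the rules are local and translation invariant, and none refers to $a$.

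A steady state is a stationary law of the gaps and the drive. For the periodic drive, it is defined at fixed phase differences, and $\langle\cdot\rangle$ includes the average over them.

### 2.2 Mean-squared displacement and hyperuniformity

Let $u_j$ be $x_j-ja$ minus its average over $j$. We observe

$${\rm MSD}(t)=\langle[u_1(t)-u_1(0)]^2\rangle,\qquad S(q)=\frac1N\Big\langle\Big|\sum_je^{iqx_j}\Big|^2\Big\rangle,$$

and the growth rate of the length fluctuations,

$$\chi=\lim_{M\to\infty}\lim_{N\to\infty}\frac{{\rm Var}(x_M-x_0)}{M}.$$

If $\chi>0$, the relative displacement reaches one lattice spacing over about $a^2/\chi$ particles.

### 2.3 Order parameter

We call the steady state a *crystal* if there is a constant $\Theta$, independent of $N$, such that

$$\Big\langle\Big(\sum_j\alpha_ju_j\Big)^2\Big\rangle\le\Theta\sum_j\alpha_j^2\qquad\text{for all real }\alpha_j. \tag{4}$$

Then $\langle u_1^2\rangle\le\Theta$ and ${\rm MSD}\le4\Theta$. From $\cos x\ge1-x^2/2$ we also get

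$$O_n:=\Big\langle\cos\frac{2\pi(u_1+\dots+u_n)}{na}\Big\rangle\ge1-\frac{2\pi^2\Theta}{na^2}. \tag{5}$$

Here $O_1$ is the order parameter of Ref. [8]. In general, $O_n$ is the Bragg amplitude of the block centers $X_j=(x_j+\dots+x_{j+n-1})/n$. It is positive for a finite $n$, uniformly in $N$, so the translational symmetry is broken (compare Ref. [14]). We allow $n>1$ because single-particle peaks can vanish accidentally [15].

We call the steady state *disordered* if it has no Bragg peak at all:

$$I_n(q):=\lim_{M\to\infty}\lim_{N\to\infty}\Big\langle\Big|\frac1M\sum_{j=1}^Me^{iqX_j}\Big|^2\Big\rangle=0\qquad\text{for all }n\ge1,\ q\neq0. \tag{6}$$

The cyclic symmetry and the Cauchy–Schwarz inequality give $\limsup_NO_n^2\le I_n(2\pi/a)$. Hence every $O_n$ vanishes in a disordered state.

### 2.4 Steady state

We write $\delta$ for the difference between two solutions. Since $f$ is non-decreasing and $K$-Lipschitz, $\delta F_j\,\delta h_j\ge\delta F_j^2/K$. Two trajectories without hops, possibly with different drives, therefore satisfy

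$$\frac12\frac{d}{dt}\sum_j\delta x_j^2=\sum_j\delta F_j\,\delta r_j,\qquad \delta F_j\,\delta r_j\le\delta F_j\,\delta\ell_j-\frac{\delta F_j^2}{K}. \tag{7}$$

Such contraction estimates are standard for convex interface models [16].

Let $w_j=r_j-R_j$ and $W=\sum_jw_j$, which is conserved. We show that the steady state is unique and that its nature is fixed by the sign of $W$.

If $w_j\ge0$, then $F_j=0$ and $\dot w_j\le0$. Thus each $w_j^+$ is non-increasing between hops. A hop cannot increase $E=\sum_jw_j^+$ either. In particular, the gaps stay bounded.

Consider a trajectory without hops. By Eq. (2), the impulses $\int_0^tF_j\,dt'$ of different bonds differ by a bounded amount. If one of them stays finite as $t\to\infty$, then all do, and the gaps converge. The limit has $w_j\ge0$ for every $j$, because $\ell_j$ spends an infinite time in any neighborhood of $R_j$. Hence

$$\text{either}\quad\int_0^\infty F_j\,dt=\infty\ \text{ for all }j,\qquad\text{or}\quad\sum_jw_j^-\to0. \tag{8}$$

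In a steady state, the monotone quantity $E$ must be constant in time. Suppose that $w_j>0$ and $w_i<0$ for some $i,j$, and follow the trajectory without hops. If $E$ remained constant, then $F_j$ would remain zero, and Eq. (8) would give $\sum w^-\to0$. This is impossible, since $\sum w^-=E-W$. So $E$ drops in a finite time. Intervals of any length without hops have positive probability, and we reach a contradiction. In a steady state, therefore, all the $w_j$ have the sign of $W$ or vanish.

**Case $W>0$.** All forces vanish, and a hop redistributes $w_{j-1}+w_j$ uniformly between the two bonds. This is the Kipnis–Marchioro–Presutti chain [17], for which the uniform law on the simplex $\{w_j\ge0,\ \sum w_j=W\}$ is reversible. To see uniqueness, apply the same hops to two copies. A hop replaces $\delta x_j$ by $(1-U)\delta x_{j-1}+U\delta x_{j+1}$, with $U$ uniform on $[0,1]$. The spread of $\delta x$ never grows. A sweep $j=1,\dots,N-1$ with all $U\le1/2$ shrinks it by a factor of at most $1-2^{-N}$, and such sweeps recur forever.

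**Case $W<0$.** No particle hops on the compact invariant simplex $\{w_j\le0,\ \sum w_j=W\}$, and a steady state exists by time averaging. Given two steady states, run them with the same drive and the same center of mass, and average over time to obtain a stationary coupling. In this coupling, Eq. (7) forces $\delta F_j\equiv0$, so $\delta r_j$ is constant in time. By Eq. (8), each $F_j$ is positive at some time. At that time $\delta r_j=0$, because $f$ is strictly increasing on $h\ge0$. The steady state is thus unique, and the time-averaged law of any trajectory on the simplex converges to it.

For $a\ne a_0$, the sign of $W$ is that of $a-a_0$, apart from an event whose probability is exponentially small in $N$. The observables are polynomially bounded in $N$ on this event, so it does not contribute as $N\to\infty$.

The argument for $W<0$ also holds for $\gamma=0$. The results of Secs. 4–6 therefore apply to the model without hops as well.

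## 3 Low density

### 3.1 Order parameter

Let $a>a_0$, with either drive. As $N\to\infty$, the $w_j$ become independent exponential variables of mean $a-a_0$, independent of the reaches. This is the Tonks gas [18]. For $j\ge n$, the difference $X_j-X_0$ contains $j-n+1$ of these variables with coefficient one. Therefore

$$\big|\langle e^{iq(X_j-X_0)}\rangle\big|\le\big[1+q^2(a-a_0)^2\big]^{-(j-n+1)/2},$$

and the state is disordered.

### 3.2 Mean-squared displacement

Fix the reaches and put $v_j=u_j-\langle u_j\rangle$, so that $v_{j+1}-v_j=w_j-W/N$. A hop shifts particle $j$ by $\Delta v_j/2$ on average. The conditional mean of the Fourier mode $p\ne0$ of $v$ thus relaxes at the rate $\gamma(1-\cos p)$. Under the uniform law, the variance of this mode is $(W/N)^2\frac{N}{N+1}/[2(1-\cos p)]$. As $N\to\infty$, we obtain

$${\rm MSD}(t)=(a-a_0)^2\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\frac{1-e^{-\gamma t(1-\cos p)}}{1-\cos p}\simeq(a-a_0)^2\sqrt{\frac{2\gamma t}{\pi}}\qquad(t\to\infty). \tag{9}$$

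This is the single-file diffusion familiar from random average processes [19]. The low-density phase is a fluid.

## 4 Noisy drive

### 4.1 Settings

Let $a<a_0$, and start from $x_j=ja$. No hop ever occurs, so $x(t)$ is a function of the history $z$ of the drive.

The right-hand side of the inequality in Eq. (7) is at most $K\delta\ell_j^2/4$. The map $z_j\mapsto\zeta_j$ is 1-Lipschitz, so $\sum\delta\ell_j^2\le\epsilon^2\sum|\delta z_j|^2$. Hence

$$\sum_j\delta x_j(t)^2\le\frac{K\epsilon^2}{2}\int_0^tdt'\sum_j|\delta z_j(t')|^2. \tag{10}$$

The constant depends on neither $t$ nor $N$. A lower bound on the stiffness is not needed, because an open contact loses its restoring force and its coupling to the drive at the same time.

We now use the Gaussian Poincaré inequality [20]. If $z$ is a Gaussian element of a Hilbert space with covariance operator $\mathcal C$, then every Lipschitz function $G$ obeys ${\rm Var}\,G(z)\le\|\mathcal C\|\langle|\nabla G|^2\rangle$. Here $|\nabla G|$ is the local Lipschitz constant.

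In our case the Hilbert space is $L^2([0,t];\mathbb R^{2N})$. The kernel of $\mathcal C$ is $e^{-D|t'-t''|}$ times a rotation, so $\|\mathcal C\|\le2/D$. Together with Eq. (10), this gives, for any smooth Lipschitz observable $\Psi$,

$${\rm Var}\,\Psi(x(t))\le\Theta\sum_j\big\langle(\partial_j\Psi)^2\big\rangle,\qquad\Theta=\frac{K\epsilon^2}{D}. \tag{11}$$

### 4.2 Order parameter

The cyclic symmetry and $\sum_ju_j=0$ imply $\langle u_j(t)\rangle=0$. Choosing $\Psi=\sum\alpha_ju_j$ in Eq. (11), we obtain Eq. (4) at every time. The bound survives time averaging, so it holds in the steady state.

The system is thus a crystal for every $a<a_0$, with

$${\rm MSD}(t)\le\frac{4K\epsilon^2}{D},\qquad O_n\ge1-\frac{2\pi^2K\epsilon^2}{nDa^2}. \tag{12}$$

Comparison with Sec. 3 shows that a fluid–solid transition takes place at $a_0=\sigma+\epsilon$.

### 4.3 Hyperuniformity

Let $q$ be a multiple of $2\pi/Na$, but not of $2\pi/a$. By the cyclic symmetry, $\sum_je^{iqx_j}$ has zero mean. The squared gradients of its real and imaginary parts add up to $Nq^2$. Equation (11) and time averaging then yield

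$$S(q)\le\frac{K\epsilon^2}{D}\,q^2. \tag{13}$$

This bound involves no expansion in $qu_j$.

### 4.4 Hard core

Soft particles can cross during rare fluctuations. For $s=1$, one can exclude this without changing the result. Choose a core diameter $d$ with $(\sigma+\epsilon)/2\le d<\sigma-\epsilon$, and let $a>d$. Add to $F_j$ a non-increasing, locally Lipschitz force $f_c(r_j)$ that vanishes for $r_j\ge\sigma-\epsilon$ and is not integrable at $r_j=d$.

The core energy $\sum_j\int_{r_j}^\infty f_c$ changes at the rate $-|\nabla f_c|^2-\nabla f_c\cdot\nabla f$, where $\nabla$ is the lattice gradient. The soft forces are bounded, and the largest gap is at least $a$. The rate is therefore negative whenever the core energy is large. Hops do not raise this energy, so the gaps stay in a compact subset of $(d,\infty)$.

The core adds the term $\delta f_c\,\delta r_j\le0$ to Eq. (7), and Secs. 2.4–4.3 carry over. Now the particles cannot cross, and second neighbors cannot touch. The transition thus occurs in a strictly single-file system with finite-range forces.

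## 5 Periodic drive

### 5.1 Settings

Let $a<a_0$ and $\tau=2\pi/\omega$. An overbar denotes the average over one period, and $\|\cdot\|$ denotes the root mean square over one period.

By Brouwer's theorem, the period map has a fixed point on the simplex $w_j\le0$. By uniqueness, the resulting periodic orbit is the steady state. Averaging Eq. (2) shows that all bonds carry the same mean force $\overline{F_j}=P$, and $P>0$ by Eq. (8). Jensen's inequality and $\ell_j\le R_j$ give

$$f(\sigma-a)\le P\le K|W|/N. \tag{14}$$

Since $|x_j(t)-x_j(0)|\le2P\tau$, the MSD is bounded, and the system is a solid. It remains to decide whether this solid is ordered.

For a phase pattern $\psi=(\psi_j)_{j\in\mathbb Z}$, we call a $\tau$-periodic solution of Eq. (2) with $\overline{F_j}=P>0$ for all $j$ a *cycle* at pressure $P$. Define $h_P>0$ by $f(h_P)=P$. In a cycle, $h_j$ takes the value $h_P$ at some time, and $r_j$ varies by at most $4P\tau$. Therefore

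$$|h_j(t)-h_P|\le4P\tau+2\epsilon. \tag{15}$$

Below, $C$ and $c$ are positive constants. They are uniform in $\psi$, and in $P$ on compact subsets of $(0,\infty)$.

### 5.2 Locality

We first show that a cycle depends only weakly on distant phases. We use an exponential weight, in the spirit of Ref. [21].

Take two bounded periodic solutions $(r,F)$ of Eq. (2), each with a uniform mean force, and put $y_j=\|\delta F_j\|$. Suppose that, for some bounded $\beta_j\ge0$,

$$\overline{\delta F_j\,\delta r_j}\le-\frac{y_j^2}{2K}+\beta_j. \tag{16}$$

Write $\delta F_j=\delta P+\dot\phi_j$ with $\overline{\phi_j}=0$. Then $\|\dot\phi_j\|\le y_j$ and $\|\phi_j\|\le y_j/\omega$. Equation (2) gives $\delta r_j=\overline{\delta r_j}-\Delta\phi_j$, so that

$$\overline{\delta F_j\,\delta r_j}=\delta P\,\overline{\delta r_j}-J_j+J_{j-1},\qquad J_j=\overline{\dot\phi_j\phi_{j+1}},\qquad|J_j|\le\frac{y_jy_{j+1}}{\omega}. \tag{17}$$

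Let $e_j=e^{-\mu|j|}$, with $2\sinh(\mu/2)=\omega/4K$. Since $|e_j-e_{j+1}|=(\omega/4K)\sqrt{e_je_{j+1}}$, summation by parts gives

$$\sum_je_j(J_j-J_{j-1})\le\frac1{4K}\sum_je_jy_j^2 .$$

We multiply Eq. (16) by $e_j$ and sum over $j$. The $J$ terms absorb at most half of the negative term, and we are left with

$$y_0^2\le C\sum_je^{-\mu|j|}\beta_j+C|\delta P|. \tag{18}$$

Next we pass from the forces to the gaps of two cycles. By Eq. (2), $\delta r_0$ varies by at most $C(y_{-1}+y_0+y_1)$ over a period. Since $f(h_P/2)\le P/2$ and $F_0$ is bounded, the first cycle has $h_0\ge h_P/2$ during a fraction $c$ of the period. At these times, convexity and Eq. (15) give $|\delta h_0|\le C|\delta F_0|$. At one of these times, $|\delta F_0|\le Cy_0$. Hence

$$\sup_t|\delta r_0|\le C\big(y_{-1}+y_0+y_1+\sup_t|\delta\ell_0|\big). \tag{19}$$

By Eq. (7), two cycles satisfy Eq. (16) with $\beta_j=K\|\delta\ell_j\|^2/2$. We conclude that

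$$\sup_t|\delta r_0|\le C\sum_je^{-\mu|j|/2}|\delta\zeta_j|+C|\delta P|^{1/2}. \tag{20}$$

In particular, there is at most one cycle for given $\psi$ and $P$.

### 5.3 Thermodynamic limit

Compare two rings with the same phases and different lengths. Summing Eq. (17) over the ring, and using Eq. (7) and $y_j\ge|\delta P|$, we find

$$\delta P\,\delta a\le-\delta P^2/K. \tag{21}$$

Thus $P$ is a continuous, non-increasing function of $a$. By Eq. (14), it takes every positive value if we formally allow negative $a$. Every periodic pattern therefore has a cycle at every pressure. By Eq. (20), the cycles of periodic approximations converge, so every pattern has one.

For independent phases, define $a(P)=\langle\overline{r_0}\rangle$, which is continuous by Eq. (20). By Eq. (20) and the ergodic theorem, the mean gap of a large ring at pressure $P$ converges to $a(P)$ in probability. Equations (21) and (14) then show that $a(P)$ is strictly decreasing and tends to $-\infty$ as $P\to\infty$.

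For the opposite limit, suppose that $\max_tr_j\le R_j-\eta$ with $\eta>0$. Then $h_j\ge\eta/2$ during a fixed fraction of the period, so $P$ is bounded below in terms of $\eta$. Since $r_j\le R_j$, and $r_j$ varies by at most $4P\tau$, we get $r_j\to R_j$ uniformly as $P\to0$. Hence $a(0+)=a_0$.

Each $a<a_0$ thus determines a unique $P$. By monotonicity, the pressure of the ring converges to it in probability. By Eq. (20), the thermodynamic limit is the cycle at this pressure with independent phases.

### 5.4 Excess length

Take a supporting line of $f$ at $h_P$, with slope $K'>0$:

$$f(h)=P+K'(h-h_P)+\Lambda(h),\qquad\Lambda\ge0.$$

Averaging over a period gives

$$\overline{r_j}=\sigma-h_P+m_j,\qquad m_j=\overline{\Lambda(h_j)}/K'\ge0. \tag{22}$$

The nonlinearity converts the oscillation into a static excess length $m_j$. If $\Phi_j$ is the zero-mean primitive of $F_j-P$, then $r_j=\overline{r_j}-\Delta\Phi_j$, and

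$$x_M-x_0=M(\sigma-h_P)+\sum_{j=0}^{M-1}m_j+(\Phi_{M-1}-\Phi_M)-(\Phi_{-1}-\Phi_0). \tag{23}$$

The boundary terms are bounded, and they depend on the phases in the local manner of Eq. (20).

If all the $m_j$ vanish, the cycle obeys the linear equation $\dot h_j=\dot\ell_j+K'\Delta h_j$. Its only bounded periodic solution with mean $h_P$ is found by a Fourier expansion in time. Let $\nu=\omega/K'$, and let $\lambda$ be the root of $(1-\lambda)^2=i\nu\lambda$ with $|\lambda|=e^{-\kappa}<1$. The inverse of $1+i\Delta/\nu$ has the kernel $\lambda^{|j|}(1-\lambda)/(1+\lambda)$. Therefore

$$h_j^{\rm lin}=h_P+{\rm Re}\sum_kg_k\zeta_{j+k},\qquad g_k=s\,g_{1-k}=\frac\epsilon2\,\frac{(1-\lambda)(\lambda+s)}{1+\lambda}\,\lambda^{k-1}\quad(k\ge1). \tag{24}$$

The largest amplitude over all patterns is $A=\sum_k|g_k|$. We have $|1-\lambda|^2=\nu|\lambda|$ and $|1+\lambda|^2=\sqrt{\nu^2+16}\,|\lambda|$. The parallelogram law and the geometric sum then give

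$$\cosh\kappa=\frac{\nu+\sqrt{\nu^2+16}}{4},\qquad A(K')=\epsilon\sqrt{1+\frac1{\cosh\kappa}}\times\begin{cases}1&(s=1),\\[2pt] \left(\dfrac{\nu^2}{\nu^2+16}\right)^{1/4}&(s=-1).\end{cases} \tag{25}$$

### 5.5 Order parameter

The phase of the solid is decided by the following condition:

$$f\text{ is affine, with some slope }K'>0,\text{ on }\ [\sigma-a-A(K'),\ \sigma-a+A(K')]. \tag{26}$$

We prove that **the solid is a crystal if Eq. (26) holds, and that it is disordered with $\chi>0$ otherwise.**

Suppose first that Eq. (26) holds. Then Eq. (24) with $h_P=\sigma-a$ solves the nonlinear dynamics on every ring, so it is the steady state. Integrating Eq. (1) gives

$$u_j={\rm Re}\sum_kb_k\zeta_{j+k},\qquad b_k=\frac{g_{k+1}-g_k}{i\nu}.$$

Since the phases are independent, Eq. (4) holds with $\Theta=\frac12(\sum|b_k|)^2$. As $N\to\infty$, we have

$$O_1=\prod_k\mathrm J_0(2\pi|b_k|/a), \tag{27}$$

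where $\mathrm J_0$ is the Bessel function.

Suppose now that Eq. (26) fails. A pattern with $\zeta_{j+1}=-s\zeta_j$ has $\ell_j\equiv\sigma$, and its cycle has $h_j\equiv h_P$ and $m_j=0$. We fix one such pattern and call it *quiet*. A *defect* is a pattern that differs from it at finitely many sites.

Some defect has a positive total excess length $\mathcal M_*=\sum_jm_j$. Indeed, defects are dense in the product topology, so otherwise $m_j$ would vanish for all patterns by Eq. (20). Then $a=\sigma-h_P$, and every cycle is linear. For the pattern that aligns all the $g_k\zeta_k$, the overlap $h_0$ sweeps $[h_P-A,h_P+A]$. So $\Lambda$ would vanish on this interval, which is Eq. (26).

For two patterns that differ only in a fixed finite set $B$, define

$$\mathcal M(\psi,\psi')=\sum_j\,[m_j(\psi')-m_j(\psi)].$$

By Eq. (20), the series converges uniformly, and $\mathcal M$ is continuous. As we rotate the phases from the quiet pattern to the defect, $\mathcal M$ takes every value in $[0,\mathcal M_*]$.

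This rules out Bragg peaks, by an argument related to the aperiodicity criterion of Ref. [22]. Work at $t=0$, and let $T$ be the shift of the pattern. For $q\ne0$, consider the unitary operator

$$\mathcal U\varphi=e^{iqr_0}\,\varphi\circ T$$

on square-integrable functions of the phases. Up to a common phase factor, the sum in Eq. (6) is $M^{-1}\sum_j\mathcal U^j\varphi_n$, where $\varphi_n=e^{iq(X_0-x_0)}$. By von Neumann's ergodic theorem, $I_n(q)=0$ unless $\mathcal U$ has a nonzero fixed vector $\varphi$.

Assume that it has one. Then $|\varphi|$ is shift invariant, hence constant, and we may take $|\varphi|=1$. Iteration gives

$$e^{iq(x_j-x_{-j})}=\frac{\varphi\circ T^{-j}}{\varphi\circ T^{j}}.$$

Now resample the phases in $B$, and let $j\to\infty$. The change of the right-hand side tends to zero in $L^2$, because $\varphi$ can be approximated by functions of finitely many phases. By Eq. (23), the change of $x_j-x_{-j}$ tends to $\mathcal M$. Hence $e^{iq\mathcal M}=1$ almost surely, and by continuity everywhere. This is impossible, because $\mathcal M$ fills an interval. The solid is therefore disordered.

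### 5.6 Loss of hyperuniformity

We continue to assume that Eq. (26) fails. By Eqs. (20) and (23),

$$\chi=\sum_j{\rm Cov}(m_0,m_j),\qquad|{\rm Cov}(m_0,m_j)|\le Ce^{-c|j|}. \tag{28}$$

For an interval $B$, let

$$Y_B=\sum_j\big[\langle m_j\,|\,\psi_B\rangle-\langle m_0\rangle\big],$$

where the first average is conditioned on the phases in $B$. The terms decay exponentially with the distance from $B$.

Tile $\mathbb Z$ by translates of $B$. Centered functions of different tiles are orthogonal, so the variance of $\sum_{j=0}^{M-1}m_j$ is at least the sum of the variances of its conditional means on the tiles [23]. For tiles deep inside $[0,M)$, these conditional means approach translates of $Y_B$, up to constants. Therefore

$$\chi\ge\langle Y_B^2\rangle/|B|. \tag{29}$$

The values of $Y_B$ on the defect and on the quiet pattern differ by the average of $\mathcal M$ over the phases outside $B$. By continuity, this difference tends to $\mathcal M_*>0$ as $B$ grows. For large $B$, the continuous function $Y_B$ is thus not constant, and $\chi>0$. The variance of the length of $M$ bonds grows linearly in $M$, as in an ordinary fluid.

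The Hertzian force violates Eq. (26) for every $a>0$. Periodically driven Hertzian particles therefore never crystallize, however small $\epsilon$ is, although their harmonic approximation is a crystal [8].

## 6 One-sided harmonic potential

### 6.1 Order parameter

For the periodic drive and $f=Kh^+$, Eq. (26) reduces to

$$a\le a_c:=\sigma-A(K). \tag{30}$$

The solid is a crystal for $a\le a_c$ and is disordered for $a_c<a<a_0$. For deforming particles, $s=1$, the critical spacing is

$$\boxed{\,a_c=\sigma-\epsilon\sqrt{1+\frac{\sqrt{\omega^2+16K^2}-\omega}{4K}}\,}$$

In this case $b_0=0$ and $|b_k|=\epsilon e^{-\kappa|k|}/2$ for $k\ne0$. Equation (27) and Sec. 5.5 give

$$O_1=\begin{cases}\displaystyle\prod_{k\ge1}\mathrm J_0\big(\pi\epsilon e^{-\kappa k}/a\big)^2&(a\le a_c),\\[4pt] 0&(a_c<a<a_0).\end{cases} \tag{31}$$

Since $\epsilon<\sigma/3$, the arguments at $a=a_c$ are smaller than $2$, and so lie below the first zero of $\mathrm J_0$. The order parameter jumps at the transition.

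For $a_c\le a<a_0$, Eqs. (14) and (15) give $r_j=\sigma+O(\epsilon)$ at fixed $K/\omega$. For small $\epsilon$, the particles in these steady states neither cross nor touch their second neighbors. The restriction to consecutive particles is then exact.

### 6.2 Critical behavior

We now determine how $\chi$ vanishes as $a\downarrow a_c$. Put $\eta=A-h_P$. This is positive, since otherwise the cycles would be linear and $a\le a_c$. Here $\Lambda(h)=Kh^-$, and Eq. (22) gives

$$m_j=\overline{h_j^-},\qquad a-a_c=\eta+\langle m_0\rangle. \tag{32}$$

Thus $\eta\to0$ and $P\to KA>0$, so the constants of Sec. 5 are uniform near the transition. We write $L=|\ln\eta|$, $H=\sum_kg_k\zeta_k(0)$, and $\theta_k=\arg[g_k\zeta_k(0)]$.

We compare the cycle with the linear solution at the same pressure, whose forces are $Kh_j^{\rm lin}$. Their differences are $\delta F_j=K(h_j^+-h_j^{\rm lin})$ and $\delta r_j=-\delta F_j/K+h_j^-$. Hence

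$$\delta F_j\,\delta r_j=-\frac{\delta F_j^2}{K}-Kh_j^{\rm lin}h_j^-\le-\frac{\delta F_j^2}{K}+K(h_j^{\rm lin})^-h_j^-.$$

Both overlaps are bounded. Equation (18) therefore holds, with $\delta P=0$, for either of the choices

$$\beta_j=C\,\overline{(h_j^{\rm lin})^-}\qquad\text{or}\qquad\beta_j=Cm_j. \tag{33}$$

Equation (19) holds as well, because $\delta F_0=K\delta h_0$ whenever $h_0>0$.

**Upper bound.** Let $p={\rm Prob}(|H|>A-\eta)$ be the probability that $h_0^{\rm lin}$ becomes negative. The first choice in Eq. (33) gives $\langle y_0^2\rangle\le Cp$. Since $m_0=\overline{\delta r_0}$, Eq. (19) gives $\langle m_0^2\rangle\le Cp$. Equation (28) then yields

$$\chi\le\sum_j\min\big(Cp,\,Ce^{-c|j|}\big)\le Cp\,(1+|\ln p|).$$

To estimate $p$, note that

$$A-|H|=\sum_k|g_k|\,[1-\cos(\theta_k-\arg H)],$$

and that $|g_0|$ is the largest of the $|g_k|$. The event $|H|>A-\eta$ thus requires every $\theta_k$ to lie within $C\sqrt{\eta/|g_k|}$ of $\theta_0$. The angles are independent and uniform. The moduli $|g_k|$ run twice through the sequence $|g_0|e^{-\kappa i}$, $i\ge0$. Therefore

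$$p\le\prod_{k\ne0,\ |g_k|>\eta}C\sqrt{\frac{\eta}{|g_k|}}=\exp\Big[-\frac{L^2}{2\kappa}+O(L)\Big]. \tag{34}$$

The same upper bound follows for $\chi$. Moreover, $\langle m_0\rangle\le C\sqrt p$ is smaller than any power of $\eta$, so Eq. (32) gives $\eta/(a-a_c)\to1$.

**Lower bound.** Take $B=\{1-n_1,\dots,n_1\}$, with $n_1=L/\kappa+O(1)$ chosen so that $\sum_{k\notin B}|g_k|\le\eta/8$. Let $\mathcal E$ be the event that

$$|\theta_k|\le\sqrt{\frac{\eta}{4n_1|g_k|}}\qquad\text{for all }k\in B .$$

The same product as in Eq. (34) shows that ${\rm Prob}(\mathcal E)\ge\exp[-L^2/2\kappa-O(L\ln L)]$.

On $\mathcal E$, we have ${\rm Re}\,H\ge A-\eta/2$, whatever the phases outside $B$ are. Then $h_0^{\rm lin}\le-\eta/4$ during a fraction $c\sqrt\eta$ of the period. The true force is never negative, so $y_0^2\ge c\eta^{5/2}$. The second choice in Eq. (33) gives

$$\sum_je^{-\mu|j|}m_j\ge c\,\eta^{5/2}\qquad\text{on }\mathcal E .$$

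Let $n_2$ be a sufficiently large multiple of $L$. The terms with $|j|>n_2$ then contribute at most $C\eta^3$, both to this sum and to $Y_B$. Since $m_j\ge0$, for small $\eta$ we have on $\mathcal E$

$$Y_B\ge c\eta^{5/2}-C\eta^3-(2n_2+1)\langle m_0\rangle\ge\tfrac12c\,\eta^{5/2}.$$

Equation (29) now gives $\chi\ge c\,\eta^5\,{\rm Prob}(\mathcal E)/n_1$.

The two bounds match at leading order:

$$\boxed{\ \ln\chi=-\frac{\ln^2(a-a_c)}{2\kappa}+O(L\ln L)\qquad(a\downarrow a_c)\ } \tag{35}$$

where $\kappa$ is given by Eq. (25) with $\nu=\omega/K$. The length $a^2/\chi$ diverges faster than any power of $1/(a-a_c)$. The order is destroyed by rare stretches of about $2L/\kappa$ particles, whose phases cooperate to open a single contact.

## 7 Summary and discussions

### 7.1 Summary

We determined the steady-state phases of driven soft particles on a line, without the harmonic approximation. With $a_0$ from Eq. (3) and $a_c$ from Eq. (30), the results are as follows.

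| Drive and force | $a>a_0$ | $a<a_0$ |
|---|---|---|
| Noisy, any $f$ of Sec. 2.1 | fluid | crystal with $S(q)\le\Theta q^2$ |
| Periodic, one-sided harmonic | fluid | disordered solid for $a>a_c$; crystal for $a\le a_c$ |
| Periodic, Hertzian | fluid | disordered solid |

The one-dimensional crystal of Ref. [8] thus exists for particles that can lose contact, and it is reached through a phase transition. A noisy drive can order particles that a periodic drive cannot. Under the periodic drive the random excess lengths are frozen and add up along the chain, whereas a finite correlation time leads to the uniform bound (11).

### 7.2 Comparison with the Kuramoto chain

The accumulation of the $m_j$ resembles the accumulation of nonlinear phase shifts found in Ref. [11]. There, the frequencies are correlated by design, the locked state is static, and a symmetry of each block protects the order. Here, the drives are independent, and the density is the control parameter. The disordered side has no closed-form solution, but the locality estimate (20) controls it well enough to prove the absence of Bragg peaks and the singularity (35).

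### 7.3 How general are the transitions?

The transition at $a_0$ is of the jamming type: the free volume runs out, and the hops stop. It does not depend on the form of $f$. The hops are needed only to make the dilute phase flow, and for $\gamma=0$ that phase is frozen. The transition at $a_c$ occurs at finite pressure and does not involve the hops. It separates two solids, and it relies on the exact linearity of closed contacts.

Our proofs assume that no thermal noise acts on the particles of the solid. They do not cover non-monotonic forces such as the Lennard-Jones force, or a noisy drive with pure phase diffusion, whose history is not Gaussian. They also concern steady states, with the long-time limit taken before $N\to\infty$. The time needed to reach the crystal from a disordered initial state remains to be determined.
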